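\documentclass[twocolumn,prl]{revtex4}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\A}{\mathcal{A}}
\newcommand{\ev}[1]{\langle #1\rangle}

\begin{document}

\title{A Sharp Bound on the Departure of Hawking Radiation from Thermality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if a state carries null energy $\ev{P}$ across a black hole
horizon, then all the radiation that leaves the horizon after retarded time $u$
has relative entropy at most $\pi\ev{P}e^{-\kappa u}/2\kappa$ with respect to a
blackbody at the Hawking temperature. The constant is optimal in every chiral
conformal theory, free or interacting. For stationary radiation we find exactly
the least null energy that a departure from thermality requires.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%

{\it Introduction}.---A black hole with surface gravity $\kappa$ is predicted to
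radiate at the temperature $T_H=\kappa/2\pi$ \cite{Hawking}. The prediction
concerns the entire quantum state of the radiation, and the available
derivations capture different parts of it. Robinson and Wilczek \cite{RW}
obtained the energy flux in each partial wave by canceling a gravitational
anomaly at the horizon. Their argument needs little input and extends to charged
and rotating holes \cite{IUW}, but it assumes stationarity and, as they note,
does not show that the radiation is thermal. Higher-spin currents supply the
other moments of the Planck spectrum \cite{IMU,Bonora}, but they give only the
mean occupation numbers of free fields. Algebraic methods reach the whole state.
They show, under suitable regularity conditions, that stationary radiation is
thermal \cite{Sewell,KW} and that radiation from a collapse becomes thermal
\cite{FH}. Rates of convergence have been found for free fields in particular
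states \cite{Drouot}. None of these results says how far from thermal the
radiation can be when only the energy-momentum at the horizon is known. Here we
answer that question, with the best possible constant.

The measure of distance we use is the relative entropy
$S(\rho\Vert\omega)={\rm tr}\,\rho(\ln\rho-\ln\omega)$, in the form that Araki
gave it for continuum theories (see \cite{OP} for a review). It vanishes only
when the two states coincide, and it controls every bounded observable $X$
through
\begin{equation}
|\rho(X)-\omega(X)|\le \Vert X\Vert\sqrt{2S(\rho\Vert\omega)}. \label{pinsker}
\end{equation}
An upper bound on it therefore constrains correlations of all orders at once.

Relative entropy and null energy are known to be connected. Wall \cite{Wall}
proposed that the least null energy compatible with a given state on a null
half-line is fixed by the derivative of its entropy with respect to the
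endpoint. Ceyhan and Faulkner \cite{CF} proved this and deduced the quantum null
energy condition, and Faulkner \cite{F26} has recently removed their finite
energy assumption. These theorems are our main tools. They control differences
of entropies of half-lines, whereas the late radiation of a black hole occupies a
finite interval.

The closest precedent for a finite region is Longo's version \cite{Longo} of the
Bekenstein bound \cite{Bekenstein}. It states that the vacuum relative entropy in
a region of width $2R$ is at most $2\pi R$ times the energy, provided the state
is localized in that region. There are extensions, with error terms, to
approximately localized states \cite{HL} and to free wave packets \cite{HLM}. In
chiral theories, bounds of this form have been checked for special families of
states whose entropy can be computed \cite{Longo18,Panebianco}. Localization
cannot be assumed in our problem, since the late radiation is correlated both
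with the early radiation and with the interior. We prove a bound for all states
of a chiral theory, with no error term and with $2\pi R$ replaced by $\pi R$.

%%%%%%%%%%%%%%%%%%

{\it Framework}.---We work on a fixed static background with a nondegenerate
horizon. As in Ref.~\cite{RW}, the outgoing fields near the horizon are described
by a chiral $(1+1)$-dimensional theory. Outgoing rays are labeled by the Kruskal
coordinate $U$. The horizon is at $U=0$, and outside it
$U=-\kappa^{-1}e^{-\kappa u}$, so that time translations are dilations of $U$.

By a chiral theory we mean a nontrivial local M\"obius covariant net. To each
interval $I$ of the compactified $U$ line belongs a von Neumann algebra $\A(I)$
of observables. The algebras grow with $I$ and commute for disjoint intervals. A
strongly continuous unitary representation $V$ of the M\"obius group acts on them
covariantly. The generator $P$ of translations in $U$ is nonnegative, and there
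is a unique invariant vector $\Omega$, which is cyclic. These assumptions cover
interacting theories, such as the Virasoro and current algebra models. They also
cover the horizon data $\partial_U\phi_{\ell m}$ of a free scalar of any mass in
any dimension \cite{KW}, with all partial waves taken together.

We use the following standard consequences \cite{nets}. The vector $\Omega$ is
cyclic and separating for each $\A(I)$. The commutant of $\A(I)$ is the algebra
of the complementary interval. The modular group of $\A(I)$ is the M\"obius
subgroup that fixes the ends of $I$, and the modular conjugation is the
corresponding reflection. Large dilations converge weakly to the projection on
$\Omega$. In particular the state $\omega_0$ defined by $\Omega$, restricted to
$U<0$, is thermal at temperature $T_H$ with respect to $u$ \cite{Sewell}.

When there is a stress tensor with central charge $c$, one has
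$P=\int T_{UU}\,dU$, and the anomaly appears in the transformation law
\begin{equation}
T_{uu}=\kappa^2U^2\,T_{UU}+\Phi_H,\qquad \Phi_H=\frac{c\kappa^2}{48\pi}.
\end{equation}
A stationary flux $\Phi$ thus gives $\ev{T_{UU}}=(\Phi-\Phi_H)/\kappa^2U^2$. The
flux found in Ref.~\cite{RW} is the one for which this singularity is absent. Our
hypothesis concerns the same component of the stress tensor. We ask that its
integral $\ev{P}$ across the horizon be finite.

For a density matrix $\rho$, let $S_\rho(a,b)$ be its relative entropy with
respect to $\omega_0$ on $\A(a,b)$. Our first result is that, for every $\rho$
and every bounded interval,
\begin{equation}
S_\rho(a,b)\le\frac{\pi}{2}\,(b-a)\,\ev{P}_\rho , \label{main}
\end{equation}
and that in no chiral theory can the constant be lowered. The radiation that
leaves after time $u$ occupies the interval $(-\kappa^{-1}e^{-\kappa u},0)$, so
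\begin{equation}
S_\rho(\mbox{all radiation after }u)\le
\frac{\pi}{2\kappa}\,e^{-\kappa u}\,\ev{P}_\rho . \label{late}
\end{equation}
The state need not be stationary, Gaussian, or of Hadamard form.

Our second result concerns the stationary setting of Ref.~\cite{RW}, where the
exterior is joined to the interior through a thin slab. Call an interval $(a,b)$
with $-\infty<a<b<0$ a window. Its duration is $\tau=\kappa^{-1}\ln(a/b)$. Let
$\omega$ be any time-translation invariant state of the exterior that is given by
a density matrix on each window. It may be arbitrarily singular at the horizon.
Write $S_\tau$ for its relative entropy with respect to $\omega_0$ on a window of
duration $\tau$.

We allow the state to be altered at will for $U>-\varepsilon$ and ask how small
the null energy can be made. Precisely, $E(\varepsilon)$ is the least number in
$[0,\infty]$ such that, on every window $(a,-\varepsilon)$, $\omega$ is a norm
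limit of density matrices with $\limsup\ev{P}\le E(\varepsilon)$. We will show
that
\begin{equation}
E(\varepsilon)=\frac{\sigma}{2\pi\kappa\varepsilon},\qquad
\sigma=\lim_{\tau\to\infty}\frac{S_\tau}{\tau}
=\sup_{\tau>0}\frac{S_\tau}{\tau}, \label{cost}
\end{equation}
where the limit exists in $[0,\infty]$. Hence if $E(\varepsilon)$ grows more
slowly than $1/\varepsilon$, then $S_\tau=0$ for all $\tau$ and
$\omega=\omega_0$. The flux is then $\Phi_H$, and every other observable takes
its thermal value as well.

%%%%%%%%%%%%%%%%%%

{\it Calculation}.---We begin with the results that we quote. Relative entropy is
defined for states on any $C^*$-algebra. It is jointly convex and weak$^*$ lower
semicontinuous, and it does not increase when both states are composed with a
unital homomorphism. For a state $\chi$ with marginals $\chi_1,\chi_2$ and a
product reference state, it obeys \cite{OP}
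\begin{equation}
S(\chi\Vert\omega_1\otimes\omega_2)\ge
S(\chi_1\Vert\omega_1)+S(\chi_2\Vert\omega_2). \label{product}
\end{equation}
Write $F(x)=S(x,\infty)$ and $G(x)=S(-\infty,x)$ for the entropies of half-lines.
We need three facts about them.

(A) (Lemma 1 of \cite{CF}.) Let $\psi$ be a unit vector with $\ev{P}<\infty$, and
let $F$ and $G$ be finite at some point. Then they are finite everywhere, and
\begin{equation}
G(x)-F(x)=2\pi\ev{P}\,x+{\rm const}. \label{sum}
\end{equation}
Since $G$ increases and $F$ decreases, both are Lipschitz, with $G'$ and $-F'$
between $0$ and $2\pi\ev{P}$.

(B) (Sec.~2, Lemma 2, and Corollary 1 of \cite{CF}.) For such a $\psi$ and a
point $x_0$, let $\psi_s=w_s\psi$, where $w_s\in\A(-\infty,x_0)$ is the Connes
cocycle of $\Omega$ relative to $\psi$. For every real $s$, $\psi_s$ is a unit
vector with finite $\ev{P}$. It gives the same state as $\psi$ on
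$\A(x_0,\infty)$. On $\A(-\infty,x_0)$ it gives the same state as $D_s\psi$,
where $D_s$ dilates by $e^{2\pi s}$ about $x_0$. If $G$ is differentiable at
$x_0$, then
\begin{equation}
2\pi\ev{P}_{\psi_s}=-F'(x_0)+e^{-2\pi s}G'(x_0). \label{flow}
\end{equation}

(C) (Theorem 1 and Sec.~2.3 of the preprint \cite{F26}.) For a density matrix
$\rho$, let $\Theta_\rho(x)$ be the infimum of $\ev{P}$ over the unit vectors
that agree with $\rho$ on $\A(-\infty,x)$. It is convex and norm lower
semicontinuous as a function of the restricted state. If $G$ is finite somewhere,
then for $x_1<x_2$
\begin{equation}
G(x_2)=G(x_1)+2\pi\int_{x_1}^{x_2}\Theta_\rho(x)\,dx .
\end{equation}

By covariance these facts hold in any M\"obius coordinate. They also hold with
left and right exchanged, because reflections are implemented antiunitarily. The
proof of Eq.~(\ref{main}) uses only (A) and (B).

We will change coordinates repeatedly, so we need vectors to which (A) and (B)
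always apply. Call a unit vector {\it regular\/} if its conformal energy
$\ev{L_0}$ is finite and it has finite relative entropy on some interval and on
its complement. Let $P_p\ge0$ generate translations of the coordinate $-1/(U-p)$,
and let $P_\infty=P$. For $p\ne q$ the sum $P_p+P_q$ is a positive multiple of a
M\"obius transform of $L_0$, and all such operators have the same form domain.
Hence $\ev{L_0}$ is finite if $\ev{P_p}$ is finite for two points $p$, and it
then makes $\ev{P_p}$ finite for all $p$. Using (A) to move one endpoint at a
time, we see that a regular vector has finite relative entropy on every interval.
Moreover, if $\psi$ is regular then so is $\psi_s$. Its entropies on the two
sides of $x_0$ are those of $\psi$, and (B), used in the coordinates $U$ and
$1/(U-x_0)$, shows that $\ev{P_\infty}$ and $\ev{P_{x_0}}$ remain finite.

The first step is to show that for a regular vector, with $G$ differentiable at
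$x_0$ and $x_1>x_0$,
\begin{equation}
G(x_1)\ge G(x_0)+(x_1-x_0)G'(x_0)+S(x_0,x_1). \label{convex}
\end{equation}
Without its last term this is the quantum null energy condition. The idea is that
the flow in (B) carries the excitation left of $x_0$ far away (as noted in
\cite{QDEC}), so that its relative entropy adds to that of the interval.

Let $F_s$ and $G_s$ refer to $\psi_s$. By (B), $F_s=F$ on $[x_0,\infty)$ and
$G_s(x_0)=G(x_0)$. Applying Eq.~(\ref{sum}) to both vectors, and then
Eq.~(\ref{flow}), gives
\begin{eqnarray}
G_s(x_1)&=&G(x_1)+2\pi(x_1-x_0)\left(\ev{P}_{\psi_s}-\ev{P}_\psi\right)
\nonumber\\
&\rightarrow&G(x_1)-(x_1-x_0)G'(x_0) \label{limit}
\end{eqnarray}
as $s\to\infty$. To bound this limit from below, put $N=\A(-\infty,x_0)$ and
$B=\A(x_0,x_1)$. These algebras commute, so
\begin{equation}
\alpha_s(k\otimes h)=D_skD_s^*\,h,\qquad k\in N,\ h\in B,
\end{equation}
defines a homomorphism from their maximal $C^*$-tensor product into
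$\A(-\infty,x_1)$. The weak convergence of dilations gives
\begin{equation}
\omega_0(\alpha_s(k\otimes h))=\ev{k^*\Omega,D_s^*h\Omega}
\rightarrow\omega_0(k)\,\omega_0(h).
\end{equation}
Let $\chi_s$ be the state of $\psi_s$ composed with $\alpha_s$. By (B), its
marginals are the restrictions of $\psi$ to $N$ and $B$, for every $s$. The same
is true of any weak$^*$ limit point $\chi$, and one exists by compactness.
Monotonicity, lower semicontinuity, and Eq.~(\ref{product}) now give
\begin{eqnarray}
\lim_s G_s(x_1)&\ge&\limsup_s S(\chi_s\Vert\omega_0\circ\alpha_s)\nonumber\\
&\ge&S(\chi\Vert\omega_0\otimes\omega_0)\nonumber\\
&\ge&G(x_0)+S(x_0,x_1).
\end{eqnarray}
(The choice of tensor product is immaterial in the last line. Finite relative
entropy makes $\chi$ a normal state on the von Neumann tensor product.) Together
with Eq.~(\ref{limit}), this proves Eq.~(\ref{convex}).

The second step is to use Eq.~(\ref{convex}) in the coordinate $y=-1/(U-a)$. For
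$x>a$, the intervals $(a,x)$ and $(a,\infty)$ become left half-lines ending at
$y_0=-1/(x-a)$ and $y_1=0$. Since $(y_1-y_0)\partial_{y_0}=(x-a)\partial_x$, we
obtain $F(a)\ge S(a,x)+(x-a)\partial_xS(a,x)+F(x)$, or
\begin{equation}
\partial_x\left[(x-a)S(a,x)\right]\le F(a)-F(x). \label{slope}
\end{equation}
This holds wherever $S(a,x)$, which is locally Lipschitz in $x$ by (A), is
differentiable.

The third step removes the energy that lies to the right of $x$. Choose $x_2>x$
where $G$ is differentiable, and apply the mirror image of (B) at $x_2$. The
resulting vectors are regular and agree with $\psi$ on $\A(-\infty,x_2)$. Thus
$G(a)$, $G(x)$, and the left side of Eq.~(\ref{slope}) are unchanged, while
$2\pi\ev{P}$ tends to $G'(x_2)$. By Eq.~(\ref{sum}), the right side of
Eq.~(\ref{slope}) tends to $(x-a)G'(x_2)-G(x)+G(a)$. We average over
$x_2\in(x,x+\eta)$ and let $\eta\to0$. For almost every $x$ this yields
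\begin{equation}
\partial_x\left[(x-a)S(a,x)\right]\le(x-a)G'(x)-\int_a^xG'.
\end{equation}
Now integrate from $a$ to $b$. There is no boundary term at $a$, because
$S(a,x)\le S(a,b)<\infty$. The result is
\begin{equation}
S(a,b)\le\frac{1}{b-a}\int_a^b(2x-a-b)\,G'(x)\,dx. \label{refined}
\end{equation}
On the left half of the interval the integrand is nonpositive. On the right half,
$G'\le2\pi\ev{P}$ and $\int(2x-a-b)\,dx=(b-a)^2/4$. This proves Eq.~(\ref{main})
for regular vectors.

To pass to all states, we show that multiples of regular vectors approximate any
vector in the form domain of $P$. The smooth vectors of $V$ are a core, so it is
enough to approximate one of these in the graph norm of $L_0$. Since
$\A(1,2)\Omega$ is dense, this can be done with vectors $k\Omega$, where
$k\in\A(0,\infty)$ is an operator of $\A(1,2)$ smeared with a smooth function
supported near the identity of the M\"obius group. Smear $k$ once more, over the
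dilations, with a narrow Gaussian. This changes $k\Omega$ arbitrarily little in
the graph norm, in which dilations act continuously and grow at most
exponentially. The new $k$ is analytic for the modular group, so
$k\Omega=k'\Omega$ with $k'\in\A(-\infty,0)$. On each half-line the state is
therefore dominated by a multiple of $\omega_0$, and has finite relative entropy.
Lower semicontinuity now gives Eq.~(\ref{main}) for all unit vectors, and
convexity extends it to density matrices.

To see that the constant is optimal, take $\psi=e^{ih}\Omega$. Here
$h\in\A(-1,1)$ is self-adjoint and smooth under the M\"obius group, and $e^{ih}$
is not a multiple of the identity. Then $0<\ev{P}<\infty$ and $\ev{P_0}<\infty$.
For a unitary excitation inside an interval, the relative entropy is the
expectation value of the vacuum modular Hamiltonian. For $R>1$ this gives
\begin{equation}
S(-R,R)=\pi R\,\ev{P}-\frac{\pi}{R}\,\ev{P_0}
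\end{equation}
(compare \cite{Longo18}). The ratio of the two sides of Eq.~(\ref{main}) tends to
one as $R\to\infty$. A dilation and a translation carry these examples to any
given interval, so Eq.~(\ref{late}) is optimal at each $u$.

We turn to Eq.~(\ref{cost}). Since $\omega$ is invariant under dilations, which
rescale $P$, we have $E(\varepsilon)=\mathcal{E}/\varepsilon$ for some
$\mathcal{E}\in[0,\infty]$. For an interval $(a,x)$, consider the M\"obius map
\begin{equation}
m(U)=x+\frac{(x-a)(U-x)}{U-a}. \label{mob}
\end{equation}
It takes $(a,x)$ to $(-\infty,x)$ and has unit slope at $x$. Let
$\theta_\rho(a,x)$ be the infimum of $\ev{P}_{V(m)\psi}$ over unit vectors $\psi$
that agree with $\rho$ on $\A(a,x)$. Since $m=(x-a)^2y+{\rm const}$, the quantity
$(x-a)^2\theta_\rho$ is $\Theta_\rho$ in the coordinate $y$. It is nondecreasing
in $x$ by its definition, and (C) becomes
\begin{equation}
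S_\rho(a,x_2)=S_\rho(a,x_1)+2\pi\int_{x_1}^{x_2}\theta_\rho(a,x)\,dx.
\label{ant}
\end{equation}

For a regular vector, Eq.~(\ref{slope}) and (A) give
$\partial_xS(a,x)\le2\pi\ev{P}$. Thus
\begin{equation}
\theta_\rho(a,x)\le\ev{P}_\rho \label{theta}
\end{equation}
for almost every $x$, and by monotonicity for every $x$. Because $\theta$ is
convex and lower semicontinuous, Eq.~(\ref{theta}) extends to all density
matrices, just as Eq.~(\ref{main}) did.

Suppose that $\mathcal{E}<\infty$. We apply Eqs.~(\ref{main}) and (\ref{theta})
to the density matrices that approximate $\omega$ on a window $(a,x)$, and use
lower semicontinuity once more:
\begin{equation}
S_\omega(a,x)\le\frac{\pi}{2}(x-a)\frac{\mathcal{E}}{|x|},\qquad
\theta_\omega(a,x)\le\frac{\mathcal{E}}{|x|}.
\end{equation}
The first inequality shows that $S_\omega(a,x)$ is finite and vanishes as
$x\to a$. Inserting the second in Eq.~(\ref{ant}) then gives
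\begin{equation}
S_\tau\le2\pi\mathcal{E}\ln(a/b)=2\pi\kappa\,\mathcal{E}\,\tau. \label{lower}
\end{equation}
This is trivially true also when $\mathcal{E}=\infty$.

For the converse, let $\sigma_-=\liminf_{\tau\to\infty}S_\tau/\tau$, and suppose
that it is finite. Then every $S_\tau$ is finite. By stationarity,
$r(\tau)=2\pi\kappa|x|\,\theta_\omega(a,x)$ depends only on the duration of the
window, and by Eq.~(\ref{ant}) $S_\tau$ is an indefinite integral of $r$. Hence
there are $\tau_n\to\infty$ with $\limsup r(\tau_n)\le\sigma_-$. Put
$x=-\varepsilon$ and $a_n=-\varepsilon e^{\kappa\tau_n}$, and let $m_n$ be the
corresponding map (\ref{mob}). By the definition of $\theta$, there are vectors
$\psi_n$ that agree with $\omega$ on $(a_n,x)$ and satisfy
\begin{equation}
\limsup_n\,\ev{P}_{V(m_n)\psi_n}\le\frac{\sigma_-}{2\pi\kappa\varepsilon}.
\end{equation}
As $a_n\to-\infty$, $m_n$ tends to the identity of the M\"obius group. Fix a
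window $W=(a,x)$ and a vector $\xi$ that represents $\omega$ on $(2a,x)$. For
large $n$ we have $m_n^{-1}W\subset(2a,x)\subset(a_n,x)$, so $V(m_n)\psi_n$ and
$V(m_n)\xi$ give the same state on $W$. Since $V(m_n)\xi\to\xi$, that state
converges to $\omega$ in norm. Therefore $2\pi\kappa\mathcal{E}\le\sigma_-$. With
Eq.~(\ref{lower}) we have
\begin{equation}
\sup_{\tau>0}\frac{S_\tau}{\tau}\le2\pi\kappa\,\mathcal{E}
\le\liminf_{\tau\to\infty}\frac{S_\tau}{\tau},
\end{equation}
which is Eq.~(\ref{cost}).

%%%%%%%%%%%%%%%%%%

{\it Comments}.---(1) The mean fluxes outside the slab are not enough to give
thermality. In one partial wave of a free scalar, displace the current
$\partial_u\phi$ in the Boulware state by $A\cos(\nu u+\delta)$. Choose $\delta$
uniformly, draw $\nu>0$ with density proportional to $\nu/(e^{\nu/T_H}-1)$, and
fix $A$ so that the flux is $\Phi_H$. The mixture is stationary and has exactly
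the thermal two-point function. It therefore has the flux required in
Ref.~\cite{RW} and all the higher-spin fluxes required in
Refs.~\cite{IMU,Bonora}. But it is not Gaussian, so it is not $\omega_0$, and by
Eq.~(\ref{cost}) its null energy diverges as $\varepsilon\to0$.

(2) In thermodynamic terms $T_H\sigma$ is the excess flux of free energy,
$(\Phi-\Phi_H)-T_H(s-s_H)$, where $s$ is the entropy flux. For a blackbody at
temperature $T$, the usual values $\Phi=\pi cT^2/12$ and $s=\pi cT/6$ give
\begin{equation}
E(\varepsilon)=\frac{c}{48\pi\varepsilon}\left(1-\frac{T}{T_H}\right)^2 .
\end{equation}
The anomaly coefficient thus also sets the energy cost of radiating at the wrong
temperature.

(3) Equation (\ref{refined}) can be checked on the vacuum of a reparametrized
coordinate $\gamma(U)$, whose entropies are known \cite{Panebianco}. With
$f=\ln\gamma'$, its right side exceeds its left side by
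$\frac{c}{6}(\ln\overline{e^f}-\bar f)$, where the bar is the average over
$(a,b)$. This is nonnegative by Jensen's inequality.

(4) Suppose that a message is encoded in states $\rho_i$ with probabilities
$p_i$. The information that any measurement can extract is at most
$\sum_ip_iS(\rho_i\Vert\omega_0)$ \cite{OP}. By Eq.~(\ref{late}), radiation that
leaves after time $u$ can deliver $n$ nats only if the mean null energy is at
least $2\kappa ne^{\kappa u}/\pi$. The bound does not weaken as the number of
fields grows.

(5) The results describe the radiation as it leaves the horizon. Scattering in
the exterior, which produces the grey body factors and can produce slower tails,
is a separate step, and back-reaction is neglected. For fermions the results
apply to even observables in the even sector. For interacting fields in more than
two dimensions the reduction to a chiral theory remains an assumption, as it is
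in Ref.~\cite{RW}. Our proof uses special conformal transformations in the step
from Eq.~(\ref{convex}) to Eq.~(\ref{slope}), and we do not know what replaces
Eq.~(\ref{main}) when that reduction fails.

\end{document}
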